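\documentclass[12pt]{article}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}^2}
\newcommand{\qed}{\hfill\rule{1.2ex}{1.2ex}\bigskip}

\begin{document}

\begin{center}
{\large\bf A short construction of Kwapisz's nonpolygonal rotation sets.}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We realize each of Kwapisz's nonpolygonal rotation sets by a $C^1$-diffeomorphism of the torus given by an explicit formula, and we compute its rotation set by an elementary argument.
\end{abstract}

\bigskip
\begin{center} {\large\bf Introduction.} \end{center}
\bigskip

The rotation set of a torus homeomorphism isotopic to the identity records the average velocities of long orbit segments. It is compact and convex (\cite{MZ-1}), and every convex polygon with rational vertices occurs (\cite{JK-1}). The first rotation sets that are not polygons were found by Kwapisz (\cite{JK-2}). For each irrational $\rho\in(0,1)$ he described a convex set $\Lambda_\rho$ with infinitely many extremal points, and realized it by a $C^1$-diffeomorphism. This note gives a short proof of that theorem.

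The proof in \cite{JK-2} begins with a noninvertible map of a bouquet of two circles, which is analyzed through an infinite Markov partition. The map is then thickened to an embedding of a neighborhood of the bouquet, the orbits passing near the vertex are controlled separately, and the embedding is extended to the torus. Later examples also start from a bouquet. Boyland, de Carvalho and Hall (\cite{BCH}) obtain a family of homeomorphisms by means of inverse limits, and Perrot, Boro\'nski and Clark (\cite{PBC}) modify Kwapisz's construction to get a symmetric version of $\Lambda_\rho$.

We work on the torus from the start. Let $f$ be a lift of a Denjoy diffeomorphism with rotation number $\rho$, and let $\beta$ be a bump function supported in a wandering arc. Put $f_t=id+\beta(t)(f-id)$. Our map is
\[
G=V\circ H,\qquad H(x,y)=(f_y(x),y),\qquad V(x,y)=(x,f_x(y)).
\]
In the plane, orbits travel along a grid of horizontal and vertical strips and turn at every crossing on which they land. Since $f_t\le f$ and the arc wanders, $k$ steps can only reach a crossing less than $k\rho$ units away. This gives $\rho(G)\subset\Lambda_\rho$. For the other inclusion, a fixed point theorem supplies a candidate for a periodic orbit with a prescribed rotation vector. The candidate fails only by landing on a crossing too early. In that case the vector is a convex combination of two vectors with smaller denominators, and induction applies. No one-dimensional model, Markov partition, semiconjugacy or perturbation is needed.

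Three ideas are taken from \cite{JK-2}: alternating a horizontal and a vertical move, putting the crossing in a wandering arc, and cutting orbits at their returns to the crossing. Composing a horizontal and a vertical fibered map is a standard way to produce rotation sets with interior (see \cite{LM}, \cite{MZ-2}). An unpublished example of Crovisier and Le Roux, also based on Denjoy maps, is reported in \cite{BCH}. We have not been able to compare our map with that example or with the examples in the lecture notes \cite{Beguin} and \cite{Guiheneuf}, so we claim no priority for the formula itself. What we offer is the short exact calculation of its rotation set.

Section 1 has the statements, Section 2 the construction, and Section 3 the calculation.

\bigskip
\begin{center} {\large\bf Section 1: Preliminaries and the statement of the theorem.} \end{center}
\bigskip

A homeomorphism of $\T=\R^2/\Z^2$ isotopic to the identity lifts to a homeomorphism $G$ of $\R^2$ commuting with the integer translations.

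\begin{dfn}
The {\em rotation set} $\rho(G)$ consists of all limits of sequences $(G^{N_i}(z_i)-z_i)/N_i$ with $z_i\in\R^2$ and $N_i\to\infty$.
\end{dfn}

In particular, if $G^q(z)=z+w$ with $q\ge1$ and $w\in\Z^2$, then $w/q\in\rho(G)$. We use three classical results.

\begin{prop}
\begin{itemize}
\item[(i)] {\rm (\cite{MZ-1})} The set $\rho(G)$ is compact and convex.
\item[(ii)] {\rm (\cite{Denjoy}; see \cite[Chapter X]{Herman})} Every irrational $\rho\in(0,1)$ is the rotation number of an orientation preserving $C^1$-diffeomorphism of the circle that has a wandering arc, that is, a nondegenerate closed arc with pairwise disjoint iterates.
\item[(iii)] {\rm (Poincar\'e--Miranda, \cite{Miranda})} Let $P,Q:[0,r]^2\to\R$ be continuous, with $P(x,0)\ge0\ge P(x,r)$ and $Q(0,y)\ge0\ge Q(r,y)$ for all $x,y\in[0,r]$. Then $P$ and $Q$ have a common zero.
\end{itemize}
\end{prop}

From now on an irrational $\rho\in(0,1)$ is fixed.

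\begin{dfn}[\cite{JK-2}]
For integers $m,n\ge0$ put
\[
\alpha_n:=\lceil n\rho\rceil-n\rho,\qquad
\rho_{m,n}:=\frac{(\lceil m\rho\rceil,\lceil n\rho\rceil)}{m+n+1}.
\]
Let $\Lambda_\rho$ be the closed convex hull of the origin and of the vectors $\rho_{m,n}$ with $\alpha_m,\alpha_n<\rho$.
\end{dfn}

The numbers $\alpha_n$ are dense in $[0,1]$, so infinitely many of them are less than $\rho$. Fixing one index and sending the other to infinity, we see that $\Lambda_\rho$ contains the triangle $\Delta$ with vertices $(0,0)$, $(\rho,0)$, $(0,\rho)$. The generators with $m=0$ or $n=0$ lie in $\Delta$, so it does not matter whether the index $0$ is allowed.

The next proposition explains the interest of $\Lambda_\rho$. It is not used in the proof of the theorem. We include it for completeness, with essentially the argument of \cite{JK-2}.

\begin{prop}
The extremal points of $\Lambda_\rho$ accumulate at $(\rho,0)$ and $(0,\rho)$, and nowhere else. In particular, $\Lambda_\rho$ is not a polygon.
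\end{prop}

{\bf Proof of Proposition 2.}
Consider only indices $m,n\ge1$ with $\alpha_m,\alpha_n<\rho$. The coordinates of $\rho_{m,n}$ are positive and add up to $\rho+(\alpha_m+\alpha_n-\rho)/(m+n+1)$, so these vectors accumulate only on the hypotenuse of $\Delta$. Hence $E:=\Delta\cup\{\rho_{m,n}\}$ is compact, and each extremal point of $\Lambda_\rho=Conv(E)$ is a vertex of $\Delta$ or some $\rho_{m,n}$. Since $\alpha_m+\alpha_n>\rho$ for some $m,n$, the open hypotenuse lies in the interior of $\Lambda_\rho$. Thus only its endpoints can be accumulation points of extremal points.

The line from $(0,\rho)$ to $\rho_{m,n}$ has slope $-1+(\alpha_m+\alpha_n-\rho)/\lceil m\rho\rceil$. The supremum $s$ of these slopes is finite and exceeds $-1$. It is not attained, because $\alpha_n$ can always be moved closer to $\rho$. So $E\setminus\{(0,\rho)\}$ lies strictly below the line of slope $s$ through $(0,\rho)$. If extremal points did not accumulate at $(0,\rho)$, those other than $(0,\rho)$ would lie in a compact subset of $E\setminus\{(0,\rho)\}$. Then $\Lambda_\rho$ would lie on or below a line through $(0,\rho)$ of slope less than $s$, a contradiction. The point $(\rho,0)$ is symmetric.
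\qed

\begin{thm}[Main Theorem, \cite{JK-2}]
For every irrational $\rho\in(0,1)$, some $C^1$-diffeomorphism of $\T$ isotopic to the identity has a lift $G$ with $\rho(G)=\Lambda_\rho$.
\end{thm}

\bigskip
\begin{center} {\large\bf Section 2: A diffeomorphism of the torus from two fibered maps.} \end{center}
\bigskip

Let $f:\R\to\R$ be the lift, with rotation number $\rho$, of a diffeomorphism given by Proposition 1(ii). After a translation of the coordinate, an interval $I=[-r,r]$ with $0<r<1/2$ projects into the wandering arc. Writing $S:=I+\Z$, we have
\begin{equation}\label{wander}
f^k(I)\cap S=\emptyset\qquad\mbox{for all }k\ge1.
\end{equation}
Let $k\ge1$ and $a$ be integers. Iterating an inequality $f^k(x)\ge x+a$ gives $k\rho\ge a$, and likewise with $\le$. As $\rho$ is irrational, for every $x\in\R$
\begin{equation}\label{sign}
f^k(x)-x-a\ \mbox{ is nonzero and has the sign of }\ k\rho-a.
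\end{equation}
In particular $x<f^k(x)<x+\lceil k\rho\rceil$.

Choose a smooth $1$-periodic function $\beta:\R\to[0,1]$ that vanishes outside $S$ and has $\beta(0)=1$. Define
\[
f_t(x):=(1-\beta(t))\,x+\beta(t)f(x).
\]
Each $f_t$ has positive derivative and commutes with the integer translations. Also $f_{t+1}=f_t$ and $f_0=f$, while $f_t=id$ for $t\notin S$ and for $t=r$. Since $id\le f_t\le f$ and all these maps are increasing,
\begin{equation}\label{mono}
x\le f_t^k(x)\le f^k(x)\le x+k\rho+1\qquad\mbox{for all }k\ge0.
\end{equation}
Now put
\[
H(x,y):=(f_y(x),y),\qquad V(x,y):=(x,f_x(y)),\qquad G:=V\circ H.
\]
The maps $H$ and $V$ are $C^1$ bijections with positive Jacobian, and they commute with the integer translations. So $G$ is the lift of a $C^1$-diffeomorphism of $\T$. Replacing $\beta$ by $s\beta$, $0\le s\le1$, gives an isotopy to the identity.

The calculation is easier with a larger set of generators for $\Lambda_\rho$.

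\begin{dfn}
A pair of integers $(a,k)$ is {\em admissible} if $k\ge1$ and $0\le a<k\rho$. An {\em admissible vector} is one of the form
\[
\frac{(a,b)}{k+l-1},\qquad\mbox{where $(a,k)$ and $(b,l)$ are admissible pairs.}
\]
\end{dfn}

\begin{lem}
The closed convex hull of the admissible vectors is $\Lambda_\rho$.
\end{lem}

{\bf Proof of Lemma 1.}
The inequality $\alpha_m<\rho$ says that $(\lceil m\rho\rceil,m+1)$ is admissible. So all generators of $\Lambda_\rho$, including $0=\rho_{0,0}$, are admissible vectors.

Conversely, let $(a,k)$ be admissible and put $m:=\lfloor a/\rho\rfloor$. Then $m\le k-1$ and $0\le a-m\rho<\rho<1$, so $\lceil m\rho\rceil=a$ and $\alpha_m<\rho$. Define $n$ from $(b,l)$ in the same way. As $m+n+1\le k+l-1$, the vector $(a,b)/(k+l-1)$ lies on the segment from $0$ to $\rho_{m,n}$.
\qed

We measure distances in the norm $|x|+|y|$.

\begin{prop}
\begin{itemize}
\item[(i)] For all $z\in\R^2$ and $N\ge1$, the vector $G^N(z)-z$ is within distance $8$ of $N\Lambda_\rho$.
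\item[(ii)] Every admissible vector belongs to $\rho(G)$.
\end{itemize}
\end{prop}

{\bf Proof of Theorem 1.}
Dividing by $N$ in (i) gives $\rho(G)\subset\Lambda_\rho$. Since $\rho(G)$ is closed and convex, (ii) and Lemma 1 give $\Lambda_\rho\subset\rho(G)$.
\qed

\bigskip
\begin{center} {\large\bf Section 3: The orbits of the diffeomorphism.} \end{center}
\bigskip

It remains to prove Proposition 3. The following lemma is the only place where the wandering property is used.

\begin{lem}
Let $t\in\R$, $k\ge1$ and $p,a\in\Z$. If $f_t^k$ sends a point of $I+p$ into $I+p+a$, then $(a,k)$ is admissible.
\end{lem}

{\bf Proof of Lemma 2.}
We may take $p=0$. Let $x\in I$ and $f_t^k(x)\in I+a$. Since $f_t^k(x)\ge x$ and $I$ has length less than $1$, we have $a\ge0$. Suppose that $a>k\rho$. By (\ref{sign}), $f^k(x)$ is to the left of the point $x+a\in I+a$. By (\ref{wander}), it is then to the left of the whole interval $I+a$. By (\ref{mono}), so is $f_t^k(x)$, a contradiction.
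\qed

Next we follow the orbit of an arbitrary point $z=(x,y)$. Let $k\ge1$ be the first time at which $x':=f_y^k(x)$ is in $S$. Let $l\ge1$ be the first time at which $y':=f_{x'}^l(y)$ is in $S$. If there is no such time, we set $k=\infty$ or $l=\infty$; when $k=\infty$, the number $l$ is not needed. The map $V$ fixes every point whose first coordinate is outside $S$, and $H$ fixes every point whose second coordinate is outside $S$. Therefore
\begin{equation}\label{round}
\begin{array}{rcll}
G^j(z)&=&(f_y^j(x),\,y)&\quad\mbox{for }0\le j<k,\\[1ex]
G^{k-1+j}(z)&=&(x',\,f_{x'}^j(y))&\quad\mbox{for }1\le j\le l.
\end{array}
\end{equation}
We call this part of the orbit the {\em round} starting at $z$. If it is finite, it ends at $(x',y')\in S\times S$ after $k+l-1$ iterates. The count is one less than $k+l$ because the last horizontal step and the first vertical step take place in the same iterate of $G$.

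\bigskip

{\bf Proof of Proposition 3(i).}
Cut the orbit from $z$ to $G^N(z)$ into consecutive rounds, of which the last may be unfinished.

Consider any one of these pieces, and let it last $q$ iterates. By (\ref{round}) it consists of $i$ horizontal and $j$ vertical steps with $i+j\le q+1$. By (\ref{mono}) its displacement has nonnegative coordinates whose sum is at most $(q+1)\rho+2<q\rho+3$. So the displacement is within distance $3$ of $q\Delta\subset q\Lambda_\rho$. We use this estimate for the first and the last piece only.

Every other piece is a complete round that starts and ends in $S\times S$. It leads from a square $I^2+w$, $w\in\Z^2$, to a square $I^2+w+(a,b)$ in $q=k+l-1$ iterates. By Lemma 2 the pairs $(a,k)$ and $(b,l)$ are admissible, so $(a,b)\in q\Lambda_\rho$ by Lemma 1. The combined displacement of these consecutive rounds differs from the sum of their vectors $(a,b)$ by at most the diameter of $I^2$, which is less than $2$.

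By convexity, $q\Lambda_\rho+q'\Lambda_\rho=(q+q')\Lambda_\rho$. Adding up the pieces, we find that $G^N(z)-z$ is within distance $3+2+3$ of $N\Lambda_\rho$.
\qed

{\bf Proof of Proposition 3(ii).}
Let $(a,k)$ and $(b,l)$ be admissible, and put $q:=k+l-1$. We show that $v:=(a,b)/q$ is in $\rho(G)$ by induction on $q$. On $[0,r]^2$ consider
\[
P(x,y):=f_y^k(x)-x-a,\qquad Q(x,y):=f_x^l(y)-y-b.
\]
Since $f_0=f$, (\ref{sign}) gives $P(x,0)>0$ and $Q(0,y)>0$. Since $f_r=id$, we have $P(x,r)=-a\le0$ and $Q(r,y)=-b\le0$. By Proposition 1(iii) there are $x,y\in I$ with
\[
f_y^k(x)=x+a,\qquad f_x^l(y)=y+b.
\]

\medskip
{\sl Case 1: $f_y^j(x)\notin S$ for $0<j<k$, and $f_x^j(y)\notin S$ for $0<j<l$.}
This always holds when $q=1$. As $f_{x+a}=f_x$, formula (\ref{round}) gives $G^q(x,y)=(x,y)+(a,b)$. Hence $v\in\rho(G)$.

\medskip
{\sl Case 2: $f_y^j(x)\in I+c$ for some $0<j<k$ and $c\in\Z$.}
Apply Lemma 2 to the first $j$ steps and to the remaining $k-j$ steps. It shows that $(c,j)$ and $(a-c,k-j)$ are admissible. The pair $(0,1)$ is admissible too, so
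\[
v':=\frac{(c,b)}{j+l-1}\qquad\mbox{and}\qquad v'':=\frac{(a-c,0)}{k-j}
\]
are admissible vectors. Their denominators are positive with sum $q$, and their numerators have sum $(a,b)$. Thus $v$ is a convex combination of $v'$ and $v''$. Both are in $\rho(G)$ by the inductive hypothesis, so $v\in\rho(G)$ by Proposition 1(i).

\medskip
{\sl Case 3: $f_x^j(y)\in I+c$ for some $0<j<l$ and $c\in\Z$.}
The argument of Case 2 applies with $v':=(a,c)/(k+j-1)$ and $v'':=(0,b-c)/(l-j)$.
\qed

\begin{rmk}
{\rm The map $G$ is as smooth as $f$. For every irrational $\rho$ and every $\theta<1$ there are Denjoy examples of class $C^{1+\theta}$ (\cite[Chapter X]{Herman}), so Theorem 1 holds in that class as well. The method does not reach $C^2$, where Denjoy's theorem rules out wandering arcs.}
\end{rmk}

\end{document}
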